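# CONJUGATING RIGID SUBALGEBRAS INTO THE AMALGAM AND THE SPLITTINGS OF CROSSED PRODUCT FACTORS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ioana, Peterson and Popa proved that a relatively rigid subalgebra $Q$ of $M=M_1*_BM_2$ can be unitarily conjugated into the $M_i$'s, provided no corner of $Q$ embeds into $B$. We treat the excluded case. If $Q'\cap M\subset Q$ and the normalizer of $Q$ is not amenable relative to $B$, the conclusion persists: either the whole normalizer is conjugate into some $M_i$, or $Q$ is conjugate into an amplification of $B$. Examples show that neither condition can be dropped. As applications, we determine all decompositions of a crossed product with rigid irreducible core over irreducible subfactors. We also show that if a factor with a Cartan subalgebra splits into two subfactors and is not amenable relative to the amalgam, then the splitting comes from its equivalence relation.

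**Content**

0. Introduction
1. Words and intertwiners in AFP algebras
2. Orientations seen from infinity
3. Invariant orientations
4. Rigid subalgebras in AFP factors
5. Decompositions of crossed product factors
6. Two counterexamples

## 0. Introduction.

This paper concerns the position of a rigid subalgebra in an amalgamated free product (AFP) of finite factors $M=M_1*_BM_2$, in the case left aside by the subalgebra theorem of Ioana, Peterson and Popa ([IPP], Theorem 0.1). That theorem takes a subalgebra $Q\subset M$ with the relative property (T) of ([P1]) and assumes that no corner of $Q$ embeds into $B$. It conjugates $Q$, after a partition of the identity, into $M_1$ and $M_2$.

The assumption fails for the subalgebras that matter most in crossed products. In a non-degenerate AFP, a regular rigid subalgebra always has a corner that embeds into $B$.

The theorem has since been extended in several ways. Its homogeneity condition on $B\subset M_i$ was removed in ([Ho], [PV]). Property (T) was replaced by spectral gap in ([Pe], [CH]) and by amenability in ([Io], [Va]). Non-tracial free products were treated in ([HU]). For a general amalgam, these results stop at the alternative "a corner of $Q$ embeds into $B$". To my knowledge, this has been turned into a conjugacy only when $B$ is itself of a special kind, for instance a Cartan subalgebra (A.1 in [P1]) or a regular irreducible subfactor (8.4 in [IPP]). Below, nothing of the kind is assumed about $B$.

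We say that $Q\subset pMp$ can be *conjugated into an amplification of* $B$ if $w^*Qw\subset B\overline\otimes\mathcal B(\ell^2)$ for some row $w\in \mathbb M_{1,\infty}(M)$ with $ww^*=p$. When $B$ is a II$_1$ factor, this is the same as unitary conjugacy into $B$.

We call $N\subset pMp$ *amenable relative to* $B$ if there is a conditional expectation of $p\langle M,e_B\rangle p$ onto $N$. In ([OP]) the expectation is also required to be normal on $pMp$. The two definitions agree ([BMO]), but we use only the obvious implication.

**0.1. Theorem.** *Let $M_1,M_2$ be II$_1$ factors with a common von Neumann subalgebra $B$, on which their traces agree, and let $M=M_1*_BM_2$. Let $Q\subset pMp$ have the relative property (T), and let $N$ be generated by its normalizer in $pMp$. Let $z\in\mathcal Z(N)$ be the largest projection under which every corner of $Q$ embeds into $B$. Assume that*

*(i) $(Q'\cap pMp)z\subset Qz$;*

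*(ii) no direct summand of $Nz$ is amenable relative to $B$.*

*Then there are projections $z_0,z_1,z_2\in\mathcal Z(N)$ with sum $p$ such that $Qz_0$ can be conjugated into an amplification of $B$, and $Nz_i$ can be unitarily conjugated into $M_i$ for $i=1,2$. In particular, $Q(z_0+z_1)$ can be unitarily conjugated into $M_1$, and $Qz_2$ into $M_2$.*

*The same holds for amenable $Q$, if (ii) is assumed for $N$ instead of $Nz$.*

The theorem of ([IPP]) is the case $z=0$, where (i) and (ii) are void. One would like to delete (i) and (ii) altogether, but this is impossible.

**0.2. Proposition.** *In each of the following situations there is an AFP of II$_1$ factors and a property (T) subfactor $Q$, no non-zero piece of which can be unitarily conjugated into $M_1$ or $M_2$.*

*$1^\circ$. $Q$ is regular in $M$, and $M$ is not amenable relative to $B$.*

*$2^\circ$. $Q'\cap pMp=\mathbb Cp$, and no corner of $N$ embeds into $B$.*

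Thus (i) cannot be omitted, and (ii) cannot even be weakened to "no corner of $N$ embeds into $B$".

For regular $Q$, Theorem 0.1 places $Q$ inside the amalgam. This identifies an AFP decomposition of $M$ without any prior knowledge of its pieces.

**0.3. Corollary.** *Let $Q\subset M$ be an irreducible, regular, rigid inclusion of II$_1$ factors, and let $\Gamma=\mathcal N_M(Q)/\mathcal U(Q)$. Let $M=M_1*_BM_2$, where $B,M_1,M_2$ are II$_1$ factors and $M_1\neq B\neq M_2$. Assume that $B'\cap M=\mathbb C$, or that $M$ is not amenable relative to $B$.*

*Then there is a decomposition $\Gamma=\Gamma_1*_\Sigma\Gamma_2$ such that $(B,M_1,M_2)$ is unitarily conjugate to the triple of subfactors that corresponds to $(\Sigma,\Gamma_1,\Gamma_2)$.*

This applies to the factors $R\rtimes(\Gamma_0*\Gamma_1)$ of (Section 8 in [IPP]). By ([CIOS]), every countable group occurs as $\Gamma$, with $Q$ a property (T) factor. Taking $\Gamma=\mathbb Z$ gives a factor without property (T) that has no non-trivial AFP decomposition over an irreducible subfactor.

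Combining our argument with the dichotomy of ([Io], [Va]) gives a statement with no rigidity assumption.

**0.4. Corollary.** *Let $M$ be a II$_1$ factor with a Cartan subalgebra $A$ and associated equivalence relation $\mathcal R$. Let $M=M_1*_BM_2$, where $M_1,M_2$ are proper II$_1$ subfactors and $M$ is not amenable relative to $B$.*

*Then $A$ can be unitarily conjugated into $B$. After this conjugation, $B,M_1,M_2$ are the algebras of subrelations $\mathcal S,\mathcal R_1,\mathcal R_2$ with $\mathcal R=\mathcal R_1*_{\mathcal S}\mathcal R_2$.*

In particular, a non-amenable group measure space factor splits into proper II$_1$ subfactors over an amenable subalgebra if and only if its orbit equivalence relation splits into proper ergodic subrelations over a hyperfinite one. The results of ([CI]) go in the opposite direction: there a given splitting of the factor is shown to induce a splitting of every underlying group.

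The model for Theorem 0.1 is the fact that a normal subgroup fixing a vertex acts trivially on a minimal tree (cf. [S]). For von Neumann algebras there is an obstruction. If $v$ intertwines $Q$ into $B$, then $v^*v$ may be an atom of a relative commutant that does not belong to $B$, like the meet of two free projections of trace $3/4$.

We remove such atoms by moving $v$ far away with the normalizer and recording the last letter of its words. This is the orientation of the Bass–Serre tree used in ([JV]); its $L^q$-boundedness is due to Mei and Ricard ([MR]). In Section 2 we show that if $v^*v$ never lies in $B$, then the limit orientation does not depend on the direction of travel. In Section 3 we show that, as for groups, the normalizer then fixes a vertex or an end.

## 1. Words and intertwiners in AFP algebras.

All tracial algebras have separable predual. Until the end of Section 3, $M=M_1*_BM_2$ is an arbitrary tracial AFP. For $i\in\{1,2\}$ we write $i'$ for the other index. Matrices over $M$ carry the non-normalized trace, still denoted by $\tau$, and the operations below act on them entrywise.

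**1.1. Words.** Let $P_d$ be the projection of $L^2(M)$ onto the closed span of the reduced words of length $d$, with $P_0=e_B$. Let $W^{ij}$ be the closed span of the reduced words that begin in $M_i$ and end in $M_j$. Let $F_i$ be the projection onto $L^2(B)\oplus W^{1i'}\oplus W^{2i'}$, that is, onto the words that do not end in $M_i$. These projections are $B$-bimodular, and $F_1+F_2=1+e_B$.

If $w$ is a reduced word beginning in $M_i$ and ending in $M_j$, then
$$(F_iL^2(M))\,w\subset F_{j'}L^2(M)\ominus L^2(B).\tag{1.1}$$
If $y$ is a combination of words of length at most $\ell$, acting on the left, then
$$[y,F_i]P_d=0\quad\text{for } d>\ell.\tag{1.2}$$
Multiplication identifies $F_iL^2(M)\otimes_BL^2(M_i)$ with $L^2(M)$. So a basis of $F_iL^2(M)$ over $B$ is a basis of $L^2(M)$ over $M_i$. The canonical traces of the basic constructions therefore satisfy
$$\mathrm{Tr}_B(F_iTF_i)=\mathrm{Tr}_{M_i}(T),\qquad T\in\langle M,e_{M_i}\rangle_+.\tag{1.3}$$

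The maps $P_d$ and $F_i$ are bounded on $L^q(M)$ for $1<q<\infty$, by ([RX]) and ([MR]) respectively. Call $a$ *homogeneous of type* $(i,j)$ if it lies in $W^{ij}$, in the range of some $P_d$, and in $L^q(M)$ for all $q<\infty$. Such an element is a limit, in every $L^q$, of combinations of words of the same length and type. Every $x\in M$ is the $L^2$-sum of $E_B(x)$ and of homogeneous elements, its *components*.

The following rules hold for words, and hence in general by continuity. First,
$$(F_i\xi)^*(F_i\eta)\perp W^{ii},\qquad \xi,\eta\in L^4(M).\tag{1.4}$$
Next, let $a,b$ be homogeneous of types $(i,j)$ and $(j',l)$. Then $ab$ is homogeneous of type $(i,l)$, the lengths add, and
$$aa^*-E_B(aa^*)\in W^{ii},\qquad E_B(abb^*a^*)=E_B(aE_B(bb^*)a^*).\tag{1.5}$$

A norm bounded sequence $(x_k)$ in $M$ is *escaping* if $\|P_dx_k\|_2\to0$ for every $d$. Then $(ax_kb)$ is escaping for all $a,b\in M$, as one sees by approximating $a$ and $b$ with combinations of words. For $0<r<1$, the map $m_r=\sum_dr^dP_d$ is unital, trace preserving and completely positive ([Bo]).

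**1.2. Intertwiners.** Let $Q\subset pMp$ and $C\subset M$ be von Neumann subalgebras. An *intertwiner* of $Q$ into $C$ consists of a normal $*$-homomorphism $\psi:Q\to\mathbb M_m(C)$ and a non-zero row $v\in p\mathbb M_{1,m}(M)$ with $xv=v\psi(x)$ for all $x\in Q$. Its left support lies in $Q'\cap pMp$.

By ([P2]), an intertwiner exists if and only if $pL^2(M)$ contains a non-zero $Q$–$C$ bimodule of finite right dimension. We then write $Q\prec C$.

We call an intertwiner *exact* if $v^*v\in\mathbb M_m(C)$. Its polar part then conjugates $Q$, cut by the left support of $v$, into $\mathbb M_m(C)$.

We use three known results.

**1.3. Theorem.** *Let $P\subset pMp$, and let $\tilde P$ be generated by its normalizer in $pMp$.*

*$1^\circ$. (1.2.1, 1.4.5 and the proof of 5.1 in [IPP].) If $P\prec M_i$ and $P\not\prec B$, then $P$ has an exact intertwiner into $M_i$.*

*$2^\circ$. ([IPP]; in this form, Theorem 5.4 in [PV].) If $\mathcal U(P)$ contains no escaping sequence, then $P\prec B$, or $\tilde P\prec M_i$ for some $i$.*

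*$3^\circ$. (Theorem A in [Va], extending [Io].) If $P$ is amenable, then $P\prec B$, or $\tilde P\prec M_i$ for some $i$, or $\tilde P$ is amenable relative to $B$ in the sense of* ([OP]).

**1.4. Lemma.** *Let $\mathcal G\subset\mathcal U(pMp)$ be a group with $\mathcal G''\not\prec M_i$ for $i=1,2$. Then $\mathcal G$ contains an escaping sequence.*

*Proof.* Otherwise $\inf_{u\in\mathcal G}\tau(m_r(u)u^*)>0$. Consider the $M$-bimodule generated by a vector $\xi$ with $\langle x\xi y,\xi\rangle=\tau(m_r(x)y)$. The vector $\zeta$ of least norm in the closed convex hull of $\{u\xi u^*:u\in\mathcal G\}$ is non-zero and $\mathcal G''$-central.

By 1.3.$2^\circ$, there is an escaping sequence of unitaries $x_k\in\mathcal G''$. For $a,b,c,d\in M$ we have
$$\langle x_ka\xi bx_k^*,c\xi d\rangle=\tau(m_r(c^*x_ka)\,bx_k^*d^*)\to0.$$
Hence $\zeta=x_k\zeta x_k^*$ tends weakly to $0$, a contradiction. $\square$

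## 2. Orientations seen from infinity.

This section and the next prove the following result, which involves no rigidity.

**2.1. Theorem.** *Let $Q\subset pMp$ satisfy $Q'\cap pMp\subset Q$. Assume that the left supports of its intertwiners into $B$ have supremum $p$. Let $\mathcal G$ be a group with $\mathcal U(Q)\subset\mathcal G\subset\mathcal N_{pMp}(Q)$, and put $N=\mathcal G''$. Then at least one of the following holds.*

*(a) $Q$ has an exact intertwiner into $B$.*

*(b) $N\prec M_i$ for some $i$.*

*(c) $N$ is amenable relative to $B$, and $pL^2(M)$ is the direct sum of two non-zero $N$–$B$ bimodules.*

From now on we assume that (a) and (b) fail. By 1.4, $\mathcal G$ contains escaping sequences. Put $H=pL^2(M)$, and let $H_i$ be the set of $\xi\in H$ such that
$$\|F_i(u_k\xi)-u_k\xi\|_2\to0$$
for every escaping sequence $(u_k)$ in $\mathcal G$.

Each $H_i$ is closed and invariant under $\mathcal G$ on the left and $B$ on the right, so it is an $N$–$B$ bimodule. We have $e_B(u_k\xi)\to0$ for all $\xi\in H$. Hence $\xi\in H_{i'}$ if and only if $F_i(u_k\xi)\to0$ for all such sequences, and in particular $H_1\perp H_2$. By (1.1),
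$$H_iw\subset H_{j'}\quad\text{for each reduced word $w$ beginning in $M_i$ and ending in $M_j$.}\tag{2.1}$$

Let $Z\subset H$ be the closed span of the $Q$–$B$ bimodules of finite right dimension. It is an $N$–$B$ bimodule. The aim of this section is to prove that $Z\subset H_1\oplus H_2$.

**2.2. Lemma.** *If $(x_k)$ is an escaping sequence in $M$, then $\sup_{y\in (Q)_1}\|[y,F_i]x_k\|_2\to0$.*

*Proof.* Left supports of intertwiners lie in $\mathcal Z(Q)$. Placing finitely many intertwiners with orthogonal left supports side by side, we get an intertwiner $(\psi,v)$ such that $v$ is a partial isometry and $\tau(p-vv^*)$ is as small as we like.

By Kaplansky's theorem, approximate $v$ in $\|\cdot\|_2$ by a row contraction $v_0$ whose entries are combinations of words. Given $\varepsilon>0$, we can thus arrange that, for all $y\in(Q)_1$, the contraction $y_0=v_0\psi(y)v_0^*$ satisfies $\|y-y_0\|_4\le\varepsilon$. Its length is bounded by some $\ell$ independent of $y$. By (1.2) and Hölder's inequality,
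$$\|[y,F_i]x_k\|_2\le\varepsilon\big(\|F_ix_k\|_4+\|x_k\|_4\big)+2\sum_{d\le\ell}\|P_dx_k\|_2 .$$
Since $F_i$ is bounded on $L^4$, the lemma follows. $\square$

**2.3. Lemma.** *Every non-zero $Q$–$B$ bimodule $K\subset Z$ contains the entries of an intertwiner $(\psi,v_1)$ into $B$ with the following properties. The element $c=v_1v_1^*$ is a projection, $\psi(c)=\psi(p)=:e$, and, writing $\mathcal Z=\mathcal Z(Q)c$:*

*$1^\circ$. The space $V=\{v\in p\mathbb M_{1,m}(M):xv=v\psi(x)\ \forall x\in Q\}$ equals $\mathcal Zv_1+\dots+\mathcal Zv_n$, where $v_iv_j^*=\delta_{ij}c$.*

*$2^\circ$. $\psi(Q)'\cap e\mathbb M_m(B)e=\psi(\mathcal Z)$.*

*Proof.* The bimodule $K$ contains a non-zero bimodule of finite dimension. So it contains the entries of a non-zero $L^2$-row $v$ with $xv=v\psi(x)$, for some $\psi$. Since $vv^*$ is affiliated with $\mathcal Z(Q)$, multiplication by a suitable element of $\mathcal Z(Q)$ turns $v$ into a partial isometry with entries in $K$.

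Cutting further, we may assume that $\tau(\psi(c))\le C\tau(c)$ for some constant $C$ and all central projections $c\le vv^*$. Suppose that $v_1=cv,v_2,\dots,v_n\in V$ satisfy $v_iv_j^*=\delta_{ij}c\ne0$. The $v_j^*v_j$ are then orthogonal subprojections of $\psi(c)$, so $n\le C$. Take $n$ maximal and replace $\psi$ by $\psi(c\,\cdot)$. Gram–Schmidt over $\mathcal Z$ gives $1^\circ$.

Among all systems satisfying $1^\circ$ with the entries of $v_1$ in $K$, choose one with $n$ minimal. The formula $\pi(x)=(v_ixv_j^*)_{i,j}$ defines a normal $*$-homomorphism from $\psi(Q)'\cap e\mathbb M_m(B)e$ to $\mathbb M_n(\mathcal Z)$. Cutting $\psi$ by the support of $\pi$ does not change $V$, so we may assume that $\pi$ is injective.

Suppose that a projection $r$ in the domain of $\pi$ does not lie in $\psi(\mathcal Z)$. Then $\pi(r)$ has constant rank strictly between $0$ and $n$ under some non-zero projection $c'\in\mathcal Z$. Replacing $r$ by $e-r$ if necessary, we have $c'v_1r\neq0$. The first part of the proof, applied to $(\psi(c'\,\cdot)r,\ c'v_1r)$, gives a system with smaller $n$. This contradiction proves $2^\circ$. $\square$

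Fix such a system. Write $\mathcal Z=L^\infty(X)$ and $\mathcal C=\psi(Q)'\cap e\mathbb M_m(M)e$. The same formula defines a $*$-homomorphism $\pi:\mathcal C\to\mathbb M_n(\mathcal Z)$. It sends $f_{ij}=v_i^*v_j$ to the matrix unit $e_{ij}$.

By 2.3.$2^\circ$ we can define $E:\mathcal C\to\mathcal Z$ by $\psi(E(x))=E_B(x)$. It is tracial, because $\psi(\mathcal Z)$ is central in $\mathcal C$. Both $\pi$ and $E$ extend to $L^2(\mathcal C)$.

Put $\kappa=E(f_{11})$, so that $0<\kappa\le1$ almost everywhere. Traciality gives
$$E(xf_{ji})=E(v_1^*\,v_ixv_j^*\,v_1)=\kappa\,\pi(x)_{ij},\qquad\text{and hence}\qquad E(f_{ij})=\delta_{ij}\kappa.\tag{2.2}$$
If $\kappa=1$ on a non-null set $Y$, then $\psi(1_Y)f_{11}=\psi(1_Y)$, so $1_Yv_1$ is exact. As (a) fails, $\kappa<1$ almost everywhere.

**2.4. Lemma.** *Let $(u_k)$ be an escaping sequence in $\mathcal G$. There are $G_k\in\mathbb M_n(\mathcal Z)$ with $0\le G_k\le1$ such that*
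$$\Big\|F_1(u_kv_i)-u_k\sum_j(G_k)_{ij}v_j\Big\|_2\to0.\tag{2.3}$$
*Moreover, the following matrices tend to $0$ in $L^1(X)$:*

- $G_k-G_k^2$;
- $G_k\pi(y)G_k$, *for $y\in L^2(\mathcal C)\cap W^{11}$*;
- $(1-G_k)\pi(y)(1-G_k)$, *for $y\in L^2(\mathcal C)\cap W^{22}$.*

*Proof.* The group $\mathcal U(Q)$ acts on rows $\xi=p\xi e$ over $L^2(M)$ by $\xi\mapsto x\xi\psi(x)^*$. Its fixed space is $\overline V=\sum_jL^2(X)v_j$. The compression of $u_k^*F_1u_k$ to $\overline V$ is a positive contraction that commutes with right multiplication by $\psi(\mathcal Z)$. Let $G_k$ be its matrix.

Let $\xi=u_k^*F_1(u_kv_i)$, let $x\in\mathcal U(Q)$, and put $x'=u_kxu_k^*\in\mathcal U(Q)$. Then
$$x\xi\psi(x)^*-\xi=u_k^*x'\,[F_1,x'^*](u_kv_i).$$
By 2.2 this tends to $0$ uniformly in $x$. So the distance from $\xi$ to $\overline V$ tends to $0$. Also by 2.2, $(1-p)F_1(u_kv_i)\to0$. This proves (2.3).

We have $\|F_1(u_kv_i)\|_2^2=\tau((G_k)_{ii})$. Comparing norms in (2.3) and summing over $i$ gives $\tau(\mathrm{Tr}(G_k-G_k^2))\to0$.

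Write $w_i=\sum_j(G_k)_{ij}v_j$. Both terms in (2.3) are bounded in $L^8$, so their difference tends to $0$ in $L^4$. Hence
$$\varepsilon_k=\max_{i,j}\big\|w_j^*w_i-F_1(u_kv_j)^*F_1(u_kv_i)\big\|_2\to0.$$
Let $y\in L^2(\mathcal C)\cap W^{11}$ and $h\in(\mathcal Z)_1$. Then $\psi(h)y$ and its adjoint lie in $W^{11}$. So (1.4) gives
$$|\tau(h\,(G_k\pi(y)G_k)_{ij})|=|\tau(\psi(h)y\,w_j^*w_i)|\le\varepsilon_k\|y\|_2 .$$
Taking the supremum over $h$ proves the second assertion. The third follows in the same way, since (2.3) also holds with $F_2$ and $1-G_k$. $\square$

**2.5. Proposition.** *We have $Z=Z_1\oplus Z_2$, where $Z_i=Z\cap H_i$.*

*Proof.* Keep the system fixed above. Given an escaping sequence and countably many elements $y$, we may pass to a subsequence along which the convergences in 2.4 hold almost everywhere. Then, at almost every $t\in X$, each limit point $G$ of the matrices $G_k(t)$ is a projection. For the chosen $y$, and with all functions evaluated at $t$, it satisfies
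$$G\pi(y)G=0\ \ (y\in W^{11}),\qquad(1-G)\pi(y)(1-G)=0\ \ (y\in W^{22}).\tag{2.4}$$

*Step 1. Every homogeneous $a\in L^2(\mathcal C)$ of type $(1,2)$ is zero.*

Put $\gamma=E(aa^*)$. By (1.5) and traciality, $a^l$ is homogeneous of type $(1,2)$ for all $l\ge1$, and
$$a^la^{*l}-\psi(\gamma^l)\in W^{11},\qquad a^{*l}a^l-\psi(\gamma^l)\in W^{22}.$$
So (2.4) gives
$$G\pi(a^l)\pi(a^l)^*G=\gamma^lG,\qquad (1-G)\pi(a^l)^*\pi(a^l)(1-G)=\gamma^l(1-G).$$
One of $G$ and $1-G$ is non-zero. Therefore $\|\pi(a^l)\|^2\ge\gamma^l$ for all $l$, almost everywhere.

On the other hand, the $a^l$ have distinct lengths, so they are orthogonal for the inner product $E(xy^*)$. On the set $\{\gamma>0\}$, Bessel's inequality and (2.2) give
$$\sum_{l\ge1}\gamma^{-l}\kappa^2|\pi(a^l)_{ij}|^2\le E(f_{ij}f_{ij}^*)=\kappa.$$
Thus $\gamma^{-l}\|\pi(a^l)\|^2\to0$ on that set, which must therefore be null. So $a=0$.

*Step 2. The components of the $f_{ij}$.*

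These components lie in $L^2(\mathcal C)$, since the word projections are $B$-bimodular. By Step 1 and by taking adjoints, those of types $(1,2)$ and $(2,1)$ vanish.

Let $b$ and $b'$ be components of types $(1,1)$ and $(2,2)$. Step 1 gives $bb'=0$, so $E(bb^*)E(b'b'^*)=0$ by (1.5). There are only countably many components. We thus get a partition $X=X_1\sqcup X_2$ such that all components of type $(2,2)$ vanish over $X_1$, and all those of type $(1,1)$ vanish over $X_2$. In other words,
$$\psi(1_{X_s})\big(f_{ij}-\delta_{ij}\psi(\kappa)\big)\in W^{ss},\qquad s=1,2.$$
This partition does not depend on the escaping sequence.

*Step 3. The limit of $G_k$.*

At almost every point of $X_1$, (2.4) now gives $Ge_{ij}G=\delta_{ij}\kappa G$ for all $i,j$. If $G$ dominated a rank one projection $r$, we would get $r=GrG=\kappa G$, hence $\kappa=1$. Therefore $G=0$ on $X_1$. Symmetrically, $G=1$ on $X_2$.

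It follows that $G_k\to1_{X_2}$ in measure, for every escaping sequence. By (2.3), the entries of $1_{X_2}v_1$ lie in $Z_1$ and those of $1_{X_1}v_1$ lie in $Z_2$.

If $Z\ominus(Z_1\oplus Z_2)$ were non-zero, 2.3 would provide a system with the entries of $v_1$ in this bimodule. That contradicts what we have just proved. $\square$

## 3. Invariant orientations.

We continue to assume that (a) and (b) of 2.1 fail, and we deduce (c). The first lemma rules out a fixed vertex.

**3.1. Lemma.** *Every $N$–$M_i$ bimodule $K\subset H_{i'}$ is zero.*

*Proof.* Let $\xi,\eta\in K$, and let $w$ be a reduced word that begins and ends in $M_{i'}$. By (2.1), $\xi w\in H_i$, so $\langle\xi w,\eta\rangle=0$. Every reduced word outside $M_i$ lies in some such set $M_iwM_i$. Hence
$$\langle\xi x,\eta\rangle=\langle\xi E_{M_i}(x),\eta\rangle,\qquad x\in M.$$
Multiplication therefore embeds $K\otimes_{M_i}L^2(M)$ isometrically into $H$. So $\dim K_{M_i}\le\tau(p)$. Since $N\not\prec M_i$, we get $K=0$. $\square$

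**3.2. Lemma.** *We have $\overline{ZM_i}=\overline{Z_iM_i}$ and $H=H_1\oplus H_2$. (Bars denote closed linear spans.)*

*Proof.* Let $(u_k)$ be an escaping sequence in $\mathcal G$, and let $T$ be a weak limit point of the operators $u_k^*F_iu_k$ on $H$. Then $T$ is a positive contraction that commutes with the right action of $B$. By 2.2 it commutes with $Q$. It equals $1$ on $Z_i$ and $0$ on $Z_{i'}$.

By 2.3, $\overline{ZM_i}$ is spanned by $Q$–$M_i$ bimodules that are finitely generated over $M_i$. Let $P$ be the projection onto one of them. By lower semicontinuity and (1.3),
$$\mathrm{Tr}_B(PTP)\le\sup_k\mathrm{Tr}_B(F_iu_kPu_k^*F_i)=\mathrm{Tr}_{M_i}(P)<\infty.$$
Thus $TPT$ has finite trace and commutes with $Q$. So the range of $TP$ lies in $Z$. By 2.5, $T$ therefore agrees on $\overline{ZM_i}$ with the projection onto $Z_i$.

In particular, $T$ vanishes on the $N$–$M_i$ bimodule $K=\overline{ZM_i}\ominus\overline{Z_iM_i}$. This holds for every sequence and every limit point. So $\|F_i(u_k\xi)\|_2\to0$ for $\xi\in K$, that is, $K\subset H_{i'}$. By 3.1, $K=0$.

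We now show that $Zw\subset H_1\oplus H_2$ for all reduced words $w$, by induction on the length. Length $0$ is 2.5. Write $w=aw'$ with $a\in M_i\ominus B$. By the first part,
$$Za\subset Z_i\oplus\overline{Z_i(M_i\ominus B)}.$$
The space $Z_iw'$ lies in $H_1\oplus H_2$ by induction, and $Z_i(M_i\ominus B)w'$ does by (2.1). This completes the induction.

Finally, $\overline{ZM}=H$, because the left supports of the intertwiners have supremum $p$. $\square$

*End of the proof of 2.1.* By 3.2, the $N$–$M_i$ bimodule $H\ominus\overline{H_iM_i}$ lies in $H_{i'}$. So it is zero by 3.1. In particular $H_1$ and $H_2$ are non-zero. Since $H_i(M_i\ominus B)\perp H_i$, multiplication is a unitary
$$H_i\otimes_BL^2(M_i)\longrightarrow H.\tag{3.1}$$
It carries $H_i\otimes_BL^2(M_i\ominus B)$ onto $H_{i'}$.

Let $p_i$ be the projection onto $H_i$. We can therefore define a normal unital completely positive map $\Phi$ on $p\langle M,e_B\rangle p$ by
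$$\Phi(T)(\xi a)=(p_iT\xi)\,a,\qquad \xi\in H_i,\quad a\in M_i\ominus B,\quad i=1,2.$$
It is $N$-bimodular, since the $p_i$ commute with $N$.

A fixed point $T$ of $\Phi$ preserves each $H_i$. It satisfies $T(\xi a)=(T\xi)a$ for $\xi\in H_i$ and $a\in M_i$. By (3.1), it commutes with the right actions of $M_1$ and $M_2$. Thus $T\in pMp$.

Let $\Psi$ be a pointwise weak limit point of the averages $\frac1l\sum_{j=1}^l\Phi^j$. By normality, $\Phi\circ\Psi=\Psi$. So $\Psi$ takes values in $pMp$, and $E_N\circ\Psi$ is a conditional expectation onto $N$. This proves (c). $\square$

## 4. Rigid subalgebras in AFP factors.

*Proof of 0.1.* Put $\mathcal G=\mathcal N_{pMp}(Q)$. Since $Q'\cap pMp\subset N$, we have $N'\cap pMp=\mathcal Z(N)$. The projection $z$ is the supremum of the left supports of the intertwiners of $Q$ into $B$. It is $\mathcal G$-invariant, so it does lie in $\mathcal Z(N)$.

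We first note that $N\not\prec B$. Indeed, an intertwiner of $N$ into $B$ restricts to one of $Q$, so its left support lies under $z$. It would make a direct summand of $Nz$ amenable relative to $B$ (see Section 2.2 in [Io]), contrary to (ii).

For $i=1,2$, let $s_i$ be the supremum of the left supports of the exact intertwiners of $N$ into $M_i$. Let $s_0\le z$ be the corresponding supremum for the exact intertwiners of $Q$ into $B$. All three projections lie in $\mathcal Z(N)$.

Exactness is preserved when an intertwiner is cut on the left by a central projection of the algebra it intertwines. The left supports under consideration are such projections; for $s_0$ this uses (i). We can therefore exhaust each $s_i$ by countably many exact partial isometries with orthogonal left supports. Placed side by side, they conjugate $Qs_0$ into an amplification of $B$, and $Ns_i$ into an amplification of $M_i$.

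Suppose that $s=p-s_0\vee s_1\vee s_2$ is non-zero. By 1.3.$1^\circ$, $Ns\not\prec M_i$ for $i=1,2$.

If $Q$ is rigid, then so is $Qs\subset sMs$ (4.7 in [P1]). The maps $sm_r(\cdot)s$ then converge to the identity uniformly on the unit ball of $Qs$, as $r\to1$. Thus $\mathcal U(Qs)$ contains no escaping sequence, and 1.3.$2^\circ$ gives $Qs\prec B$. If $Q$ is amenable, 1.3.$3^\circ$ gives the same conclusion. In both cases $sz\ne0$.

Apply 2.1 to $Qsz$ and the group $\mathcal Gsz$, as (i) allows. Alternative (a) contradicts $ss_0=0$. Alternative (b) contradicts $Ns\not\prec M_i$. Alternative (c) contradicts (ii). Hence $s=0$, and we may choose disjoint $z_i\le s_i$ in $\mathcal Z(N)$ with sum $p$.

It remains to pass from amplifications to unitaries. Let $C\subset M$ be a II$_1$ subfactor, and let the row $w$ conjugate an algebra into $C\overline\otimes\mathcal B(\ell^2)$. Then $w^*w$ has trace at most $1$, so it is equivalent in $C\overline\otimes\mathcal B(\ell^2)$ to a projection of $C$. Composing $w$ with this equivalence gives a partial isometry in $M$, which extends to a unitary. Apply this with $C=M_1$ and $C=M_2$. $\square$

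## 5. Decompositions of crossed product factors.

**5.1. Irreducible cores.**

*Proof of 0.3.* Suppose first that $M$ is not amenable relative to $B$. Apply 0.1 with $N=M$. Since $M\ne M_i$, we get $z_0=1$.

Suppose instead that $B'\cap M=\mathbb C$. Then $L^2(M)$ is irreducible as an $M$–$B$ bimodule, and as an $M$–$M_i$ bimodule. It has infinite dimension over $M_i$: by ([J]) each $L^2(M_j\ominus B)$ has dimension at least $1$ over $B$, so $F_iL^2(M)$ has infinite dimension over $B$.

Hence $M\not\prec M_i$, and 1.3.$2^\circ$ gives $Q\prec B$. In 2.1, alternatives (b) and (c) are now excluded. So $Q$ has an exact intertwiner into $B$, and its left support is $1$.

In both cases, since $B$ is a factor, we may assume after a unitary conjugation that $Q\subset B$.

Let $Q\subset C\subset M$ be an intermediate von Neumann algebra and $u\in\mathcal N_M(Q)$. Then $E_C(u)u^*\in Q'\cap M=\mathbb C$, so $E_C(u)$ is $u$ or $0$. Thus $B,M_1,M_2$ are spanned by the normalizing unitaries lying over subgroups $\Sigma,\Gamma_1,\Gamma_2$.

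The groups $\Gamma_1,\Gamma_2$ generate $\Gamma$. By freeness, no alternating product of elements of the sets $\Gamma_i\setminus\Sigma$ lies in $\Sigma$. So $\Gamma=\Gamma_1*_\Sigma\Gamma_2$. $\square$

**5.2. Cartan subalgebras.** Here $B$ need not be a factor, and we have to reach every part of its center.

**5.2.1. Lemma.** *Let $Q\subset M$ be regular, with $Q'\cap M\subset Q$. Suppose that $Q$ can be unitarily conjugated into each of $M_1$ and $M_2$. Then, for every non-zero projection $s\in\mathcal Z(B)$, there is an exact intertwiner $v$ of $Q$ into $B$ with $v=vs$.*

*Proof.* We may assume that $Q\subset M_1$ and $wQw^*\subset M_2$, for a unitary $w$. The elements $uw^*$ with $u\in\mathcal N_M(Q)$ are total in $L^2(M)$. So one of them has a non-zero projection $y$ onto the $M_1$–$M_2$ bimodule $\overline{M_1sM_2}$.

Put $\varphi=\mathrm{Ad}(wu^*)$. Then $xy=y\varphi(x)$ for $x\in Q$. Hence $y^*y$ is affiliated with $\varphi(Q)'\cap M\subset M_2$. Let $K$ be the closure of $\{E_{M_1}(yb):b\in M_2\}$. It is a non-zero $Q$–$B$ bimodule contained in $L^2(M_1)s$.

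For $x\in M_1$, $a\in M_1\ominus B$ and $\beta,\beta'\in M_2$, freeness gives
$$\tau(x\beta a\beta')=\tau(xE_B(\beta)aE_B(\beta')).$$
It follows that, for $b,b'\in M_2$,
$$\tau\big(E_{M_1}(yb)^*E_{M_1}(yb')\,a\big)=\tau(y^*y\,b'ab^*).$$
Indeed, this holds for every $y$ in the linear span of $M_1M_2$, and both sides are continuous in $y\in L^2(M)$. For our $y$ the right side is $0$, since $b'ab^*\perp M_2$.

Thus $\xi^*\eta\in L^1(B)$ for all $\xi,\eta\in K$. So $K\otimes_BL^2(M)$ embeds in $L^2(M)$, and $K$ has finite dimension over $B$. As at the start of the proof of 2.3, $K$ contains the entries of an intertwiner. This intertwiner is exact. $\square$

*Proof of 0.4.* By the amenable case of 0.1, $A$ can be conjugated into an amplification of $B$. So it can be unitarily conjugated into both $M_1$ and $M_2$.

Choose a partial isometry $w\in M$ with $ww^*\in A$ and $w^*Aw\subset B$, maximal under extension. Suppose that $w$ is not unitary. Then $a=1-ww^*\in A$ and $b=1-w^*w\in B$ are non-zero. Apply 5.2.1 to the central support of $b$ in $B$, and let $v$ be the resulting exact partial isometry.

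The algebra $v^*Av$ is maximal abelian in $v^*v\,\mathbb M_m(B)\,v^*v$. In a finite von Neumann algebra, every projection is equivalent to one in a given maximal abelian subalgebra ([K]). So $v^*Av$ contains a non-zero projection that is subequivalent to $b$. Cutting $v$ and multiplying on the right by a partial isometry over $B$, we may assume that $v\in M$ and $v^*v\le b$.

Since $M$ is a factor, $auv\ne0$ for some $u\in\mathcal N_M(A)$. Then $w+auv$ contradicts maximality. So $w$ is unitary, and we may assume that $A\subset B$.

By ([D]), von Neumann algebras between $A$ and $M$ correspond to subrelations of $\mathcal R$. Let $\mathcal S,\mathcal R_1,\mathcal R_2$ correspond to $B,M_1,M_2$. Then $\mathcal R_1$ and $\mathcal R_2$ generate $\mathcal R$.

A partial isometry normalizing $A$ has zero expectation onto $B$ exactly when its graph is disjoint from $\mathcal S$. By freeness, alternating products of such partial isometries from $M_1$ and $M_2$ again have this property. This means that $\mathcal R=\mathcal R_1*_{\mathcal S}\mathcal R_2$ in the sense of ([G]). $\square$

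## 6. Two counterexamples.

We prove Proposition 0.2. Both examples rest on one observation. If $P\subset qMq$ and $uPu^*\subset M_i$, then $qu^*L^2(M_i)$ is a $P$–$M_i$ bimodule in $qL^2(M)$ of right dimension $\tau(q)$.

**6.1. A large relative commutant.** Let $B$ be a property (T) II$_1$ factor with an outer action of $\mathbb Z/3$, such as the cyclic shift on a threefold tensor power. Put $M_1=M_2=B\rtimes\mathbb Z/3$. Then $M=B\rtimes(\mathbb Z/3*\mathbb Z/3)$ is not amenable relative to $B$. Moreover $B'\cap M=L(\Lambda)$, where $\Lambda\simeq\mathbb F_2$ is the kernel of the action.

Take a unital copy of $\mathbb M_2(\mathbb C)$ in $L(\Lambda)$, and let $Q=B\otimes\mathbb M_2(\mathbb C)$. This is a property (T) factor. It is regular in $M$, because any two unital copies of $\mathbb M_2(\mathbb C)$ in the factor $L(\Lambda)$ are unitarily conjugate.

Suppose that $Qq$ could be unitarily conjugated into $M_i$, for a non-zero projection $q\in Q'\cap M$. Then so could $Bqe_{11}$. Hence $L^2(M)$ would contain a non-zero $B$–$M_i$ bimodule of dimension at most $1/2$. But $L^2(M)$ is a direct sum of the irreducible $B$–$M_i$ bimodules $u_gL^2(M_i)$, each of dimension $1$. This contradiction proves 0.2.$1^\circ$. $\square$

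**6.2. A normalizer fixing an end.** Using ([CIOS]), take an irreducible regular inclusion $Q\subset N$, with $Q$ a property (T) factor, whose group is a strictly increasing union of finite groups. Let $Q=N_0\subset N_1\subset\cdots$ be the corresponding subfactors.

Put $L=N\oplus N_0\oplus N_1\oplus\cdots$, with trace weights $\frac12,\frac14,\frac18,\dots$. Let $q$ be the unit of the summand $N$, and let $q_k$ be the unit of $N\oplus N_k\oplus N_{k+1}\oplus\cdots$. With $N_kq_k$ embedded diagonally, the algebras
$$L_k=N_0\oplus\dots\oplus N_{k-1}\oplus N_kq_k$$
increase to $L$.

Inside $L\overline\otimes\mathcal B(\ell^2)$, put
$$C=\bigoplus_{k\ge0}L_k\otimes e_{kk},\qquad V_k=L_{k+1}\otimes\mathrm{sp}\{e_{st}:s,t\in\{k,k+1\}\}.$$
Let $C_i$ be generated by $C$ and the $V_k$ with $k\equiv i \pmod 2$. Then $C_1$ and $C_2$ generate $L\overline\otimes\mathcal B(\ell^2)$.

They are also free over $C$. Indeed, a letter of $V_k$ with zero expectation is a sum of a step up, a step down, and a loop in $(L_{k+1}\ominus L_k)\otimes e_{kk}$. In a non-zero reduced word, a loop or a step down can be followed only by steps down. A step up cannot be followed directly by a step down. So a reduced word from an index $k$ to itself goes up to some $j\ge k$, makes one loop, and comes down. Its coefficient lies in $L_{j+1}\ominus L_j$, so its expectation onto $C$ is zero.

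Choose projections $b_k\in L_0$ of trace $2^{-k}$. Then $b=\sum_kb_k\otimes e_{kk}$ has finite trace and full central support in $C$. Put
$$B=bCb,\qquad A_i=bC_ib,\qquad A=b\big(L\overline\otimes\mathcal B(\ell^2)\big)b=A_1*_BA_2.$$
The algebras $M_i=A_i*L(\mathbb Z)$ are II$_1$ factors, and $M=M_1*_BM_2=A*L(\mathbb F_2)$.

For $p=q\otimes e_{00}$ we have $pAp=N$. By (1.2.1 in [IPP]), $Q'\cap pMp=\mathbb Cp$, and the normalizer of $Q$ in $pMp$ generates $N$.

We compute dimensions with the non-normalized trace $\tau\otimes\mathrm{Tr}$. The bimodule $pL^2(M)$ is the sum of $pL^2(A)\otimes_{A_i}L^2(M_i)$ and a bimodule contained in a multiple of the coarse one. The latter contains no non-zero $Q$–$M_i$ bimodule of finite dimension.

The former is a direct sum of bimodules obtained from the irreducible $Q$–$L_k$ bimodules $u_gL^2(N_k)$ by Morita equivalence and induction. These remain irreducible, again by (1.2.1 in [IPP]). Their dimensions are $\tau(q_k)>\tau(q)=\tau(p)$. So $Q$ cannot be unitarily conjugated into $M_i$.

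Likewise, every $N$–$B$ bimodule of finite dimension in $pL^2(M)$ lies in $pL^2(A)$. This is a direct sum of bimodules Morita equivalent to ${}_NL^2(N)_{N_k}$, which are irreducible and have infinite right dimension. Thus $N\not\prec B$, which proves 0.2.$2^\circ$. $\square$
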